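# Sampling any Hamming slice takes logarithmic depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that sampling a uniform $n$-bit string of weight $k$ requires decision depth $\Omega(\log n)$ for every $1\le k\le n-1$, even with unlimited random bits and error $1-n^{-0.49}$. This matches the known upper bound and settles questions of Viola and of Filmus, Leigh, Riazanov and Sokolov. For $k=n/2$, the previous bound was of iterated-logarithm type. The proof uses an idea from Kane, Ostuni and Wu's classification of locally sampleable symmetric distributions: approximate independence of the outputs of a shallow sampler must be exact.

We also show that sampling strings of weight divisible by a fixed $q$ needs logarithmic depth exactly when $q$ is not a power of two. Finally, we raise the adaptive cell-probe lower bound for sampling permutations from $(\log n)^{1/2-\varepsilon}$ to $\Omega(\log n/\log\log n)$.

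## 1. Introduction

A *decision forest of depth $d\ge1$* is a map $f:\{0,1\}^m\to\{0,1\}^n$ whose output bits are each computed by a decision tree of depth at most $d$. The input is uniform and $m$ is arbitrary. Every $d$-local function is such a forest.

If $P$ is the output law and $D$ is a target law, their *overlap* is
$$\operatorname{ov}(f,D)=\sum_y\min\{P(y),D(y)\}=1-\mathrm{TV}(P,D).$$
Let $D_k$ be uniform on the strings of weight $k$. Let $M_{q,t}$ be uniform on the strings of weight $t$ modulo $q$. Logarithms are base 2.

### Previous results

Every $D_k$ can be sampled with inverse-polynomial error in depth $O(\log n)$, using switching networks [Vio12, Czu15]; see [FLRS23]. To my knowledge, the best previous lower bounds are the following.

| Target | Lower bound |
|---|---|
| $D_{n/2}$, nearly optimal seed length | locality $\Omega(\log n)$ [Vio12] |
| $D_{n/2}$, any seed length | error at least $2^{-O(d)}-O(1/n)$ [Vio12] |
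| $D_k$ with $k=o(n)$ | depth $\Omega(\log(n/k)/\log\log(n/k))$ [FLRS23] |
| $D_k$ with fixed non-dyadic $k/n$ | depth $\Omega(\log n)$ [Vio23] |
| $D_{n/2}$, and $M_{q,t}$ with $q\ge3$ | locality bounds of $\log^*$ type [KOW24] |

Viola [Vio12] asked for bounds with large error and no restriction on the seed. Filmus et al. [FLRS23] asked about linear weights, a tight bound for $D_1$, weights divisible by $q$, and the optimal depth of switching networks for slices. The classifications in [KOW25a, KOW25b] concern constant locality and do not determine these complexities.

### New results

**Theorem 1.** For every depth-$d$ forest $f$ and every $1\le k\le n-1$,
$$\operatorname{ov}(f,D_k)\le 2^{40d}/\sqrt n .$$

Thus, for every fixed error in $(0,1)$, every nontrivial slice has sampling depth $\Theta(\log n)$. The dependence on $n$ is optimal, as the identity map shows for $k=n/2$.

A switching network gives a forest of the same depth [Vio12]. So the optimal switching-network depth for slices is also $\Theta(\log n)$. At $k=n/2$, the previous lower bound was $\Omega(\log\log n)$ [FLRS23].

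**Theorem 2.** Write $q=Qq'$, where $2\le q\le n$, $Q$ is a power of two, and $q'$ is odd.

(a) Every depth-$d$ forest satisfies
$$\operatorname{ov}(f,M_{q,t})\le \frac1{q'}+q\exp\Big(-\frac{n}{2^{80d}q^2}\Big).$$

(b) For fixed $q$ and large $n$, some forest of depth $O_q(\sqrt{\log n})$ satisfies $\operatorname{ov}(f,M_{q,t})\ge 1/q'-1/n$.

Depth $O(\log n)$ always suffices for $M_{q,t}$: sample the weight, then sample that slice. So at error $1/2$, divisibility by 3 takes depth $\Theta(\log n)$, whereas divisibility by 4 takes only $O(\sqrt{\log n})$.

The last result concerns *cell probes*: the trees query independent uniform symbols from an alphabet $\Sigma$. For $\Sigma=[n]$, Alekseev et al. [AGMRS26] proved that depth $(\log n)^{1/2-\varepsilon}$ gives overlap $\exp(-n^{\Omega(1)})$ with a uniform permutation.

**Theorem 3.** Let $n\ge2^{10}$ and $w\ge2$ be integers, and let $|\Sigma|\le2^w$. If $f:\Sigma^m\to[n]^n$ is a forest of depth $d\le \log n/(4\log(2w))$, then its overlap with a uniform permutation is at most
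$$2^{-n/(2^{11}d^3w)}.$$

For $\Sigma=[n]$, this gives depth $\Omega(\log n/\log\log n)$ and overlap $\exp(-\Omega(n/\log^4n))$, improving both parameters.

### Ideas and credit

Kane, Ostuni and Wu [KOW25b, §4.1] condition on influential inputs and use the fact that probabilities of local events are dyadic with small denominators. They conclude that the outputs outside a small exceptional set have *exact* bounded independence. Their statement requires error doubly exponentially small in $d$.

Lemma 4 obtains exact pairwise independence from a tiny overlap. It combines their idea with the fixed-set argument of [GSV18], which Viola used for sampling in [Vio23].

Lemma 5 is the main new step. Exact pairwise independence determines the covariance of a typical output with the total weight. That covariance forces the weight to fluctuate, even modulo an odd prime. This replaces the hypergraph lemma responsible for the tower-type losses in [KOW24]. Dyadic pair correlations are also used in [GLHLA26], to test constant-locality samplers.

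Very sparse slices need a separate lemma, adapted from [LWZ20]. Theorem 3 keeps the conditioning on influential inputs but uses entropy in place of dyadic probabilities.

### Standard tools

Entropy and KL divergence are measured in bits.

- **(F1)** $\mathrm{KL}(\nu\|\pi)\ge2\,\mathrm{TV}(\nu,\pi)^2$. If $\pi$ is a product law, the divergences of marginals on disjoint coordinate sets sum to at most $\mathrm{KL}(\nu\|\pi)$. In that case also $\mathrm{KL}(\nu\|\nu^*)\le\mathrm{KL}(\nu\|\pi)$, where $\nu^*$ is the product of the marginals of $\nu$.
- **(F2)** Over any field, a nonzero multilinear polynomial of degree at most $d$ is nonzero on at least a $2^{-d}$ fraction of the Boolean cube.
- **(F3, Erdős–Littlewood–Offord)** A real linear form in uniform bits with $N$ nonzero coefficients takes each value with probability at most $(N+1)^{-1/2}$.
- **(F4, Shearer)** If a random set $J$ contains each coordinate with probability $p$, then $\mathbb E_J H(Z_J)\ge pH(Z)$.
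- **(F5, Marton; see [BLM13, Chapter 8])** If $\pi$ is a product law and changing coordinate $j$ changes $F$ by at most $c_j$, then $|\mathbb E_\nu F-\mathbb E_\pi F|\le\big(\mathrm{KL}(\nu\|\pi)\sum_jc_j^2\big)^{1/2}$.

For a $q$-th root of unity $\zeta\ne1$, we have $|(1+\zeta)/2|\le\cos(\pi/q)\le1-2/q^2$. Fourier inversion therefore gives, for uniform $z\in\{0,1\}^N$,
$$\big|\Pr[|z|\equiv t \bmod q]-1/q\big|\le e^{-2N/q^2}.\tag{1}$$

As in [Zho26, Hua26], we weight the inputs by $a(x)=\min\{1,D(f(x))/P(f(x))\}$. Then
$$0\le a\le1,\qquad \mathbb E\,a=\operatorname{ov}(f,D),\qquad \mathbb E[a(x)\mathbf 1_{f(x)=y}]\le D(y).\tag{2}$$

## 2. Exact independence from small overlap

Let $\pi_\gamma$ denote independent bits of mean $\gamma$. A *subcube* fixes some input bits. Restricting a forest to a subcube does not increase its depth.

Any $j$ outputs can be computed together by one tree of depth $jd$. Their joint probabilities are therefore multiples of $2^{-jd}$. We call this *granularity*.

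**Lemma 4.** Suppose $D\le B\pi_\gamma$ pointwise, with $0<\gamma<1$, and $\alpha=\operatorname{ov}(f,D)>0$. For every $S\subseteq[m]$ there are a subcube $C$ fixing all of $S$, a set $T\subseteq[n]$, and a number $\beta$ with the following properties. For $X$ uniform on $C$ and $Y=f(X)$:

1. $\Pr[Y\in\operatorname{supp}D]\ge\alpha$.
2. The bits $Y_i$ with $i\notin T$ are pairwise independent with common mean $\beta$, and $|\beta-\gamma|\le4^{-d-1}$.
3. $|T|\le2^{17d}\big(|S|+\log(B/\alpha)\big)$.

*Proof.* Put $\eta=4^{-d}/8$ and $\ell=\log(1/\alpha)$.

*Choosing the subcube.* Fix the bits of $S$ so that the mean of $a$ remains at least $\alpha$. Then, whenever fixing at most $2d$ further bits multiplies the mean by more than $1+\eta$, do so.

Since $a\le1$ and $\log(1+\eta)\ge\eta$, this stops after at most $\ell/\eta$ steps. The final subcube $C$ fixes
$$c\le|S|+16d\,4^d\ell$$
bits. Property 1 holds because $a(x)=0$ whenever $f(x)\notin\operatorname{supp}D$.

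Let $\tilde X$ be distributed on $C$ in proportion to $a$, and let $\tilde Y=f(\tilde X)$. By the stopping rule, each leaf of a depth-$2d$ tree is at most $1+\eta$ times as likely under $\tilde X$ as under $X$. Hence
$$\mathrm{TV}(\tilde Y_I,Y_I)\le\eta\qquad\text{whenever }|I|\le2.\tag{3}$$

*Approximate independence.* By (2), $\Pr[\tilde Y=y]\le2^cD(y)/\alpha$. Thus
$$\mathrm{KL}(\tilde Y\|\pi_\gamma)\le h:=c+\log(B/\alpha)\le2^{7d}\big(|S|+\log(B/\alpha)\big).$$

Call a set $I$ of size one or two *bad* if $\mathrm{TV}(\tilde Y_I,\pi_\gamma)>\eta$. Let $T$ be the union of a maximal family of disjoint bad sets. By (F1), the family has at most $h/(2\eta^2)$ members. So $|T|\le h/\eta^2\le2^{10d}h$, which proves property 3.

By maximality and (3), every set $I$ of size at most two that avoids $T$ satisfies $\mathrm{TV}(Y_I,\pi_\gamma)\le2\eta$.

*Exact independence.* If $T=[n]$, take $\beta=\gamma$. Otherwise, the means outside $T$ are multiples of $2^{-d}$ within $2\eta=4^{-d-1}$ of $\gamma$. They must all equal one number $\beta$.

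Each pair outside $T$ is then within $2\eta+2|\beta-\gamma|\le6\eta<4^{-d}$ of $\pi_\beta$. Both laws have probabilities that are multiples of $4^{-d}$, so they are equal. ∎

## 3. Pairwise independence forces the weight to fluctuate

**Lemma 5.** Let $Y$ be the output of a depth-$d$ forest in which each input bit appears in at most $L$ trees. Suppose that the outputs outside $T$ are pairwise independent with common mean $\beta\in(0,1)$, and that $|T|\le n/2^{4d+1}$. Put
$$W=\sum_iY_i,\qquad K=\frac{n}{2^{3d+1}L^3}.$$

(a) For every $k$, $\Pr[W=k]\le K^{-1/2}$.

(b) If $\beta=1/2$, then $\Pr[W\equiv t\bmod q]\le1/q'+e^{-2K/q^2}$, where $q'$ is the odd part of $q$.

*Proof.* Let $v=\beta(1-\beta)$.

*Step 1: at least $n/2$ indices satisfy $\operatorname{Cov}(Y_i,W)=v$.* The variables $(Y_i-\beta)/\sqrt v$ with $i\notin T$ are orthonormal. For $j\in T$, Bessel's inequality gives
$$\sum_{i\notin T}\operatorname{Cov}(Y_i,Y_j)^2\le v\operatorname{Var}(Y_j)\le1/16.$$
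By granularity, a nonzero covariance has absolute value at least $4^{-d}$. So each $j\in T$ is correlated with at most $16^{d-1}$ indices outside $T$.

Discard $T$ and all these indices. This removes at most $16^d|T|\le n/2$ indices. Call the others *good*. A good output is uncorrelated with every other output, so its covariance with $W$ is $v$.

*Step 2: many inputs affect $W$.* For (a), let $\mathbb F=\mathbb Q$. For (b), let $\mathbb F=\mathbb F_p$ for any odd prime $p$. Write
$$\partial_uW=W|_{x_u=1}-W|_{x_u=0}.$$
Call input $u$ *active* if $\partial_uW$ is not identically zero in $\mathbb F$.

We claim that the tree of each good index $i$ contains an active input. Suppose it does not. Let $W'$ be $W$ with all inputs appearing in that tree set to zero. Then $W'$ is independent of $Y_i$.

- In case (a), $W=W'$. This gives $v=0$, a contradiction.
- In case (b), $W=W'+pZ$ for an integer-valued function $Z$. This gives $1/4=p\operatorname{Cov}(Y_i,Z)$. But integer-valued functions of uniform bits have dyadic rational covariance, and $1/(4p)$ is not dyadic.

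The claim follows, so there are at least $n/(2L)$ active inputs.

*Step 3: independent fluctuations.* Let $\Gamma(u)$ be the set of inputs that share a tree with $u$, including $u$ itself. Then $|\Gamma(u)|\le2^dL$, and $\Gamma(u)$ meets $\Gamma(u')$ for at most $4^dL^2$ inputs $u'$. Greedily choose a set $R$ of active inputs whose sets $\Gamma(u)$ are disjoint, with
$$|R|\ge\frac{n}{2\cdot4^dL^3}=2^dK.$$

No tree contains two members of $R$. Therefore
$$W=W_0+\sum_{u\in R}x_u\,\partial_uW,\tag{4}$$
where $W_0$ and the coefficients depend only on inputs outside $R$.

The coefficients are independent, since they depend on disjoint sets of inputs. Each is a multilinear integer polynomial of degree at most $d$. By (F2), each is nonzero in $\mathbb F$ with probability at least $2^{-d}$. Hence the number $N$ of coefficients that are nonzero in $\mathbb F$ stochastically dominates $\mathrm{Bin}(|R|,2^{-d})$. In particular,
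$$\mathbb E\frac1{N+1}\le\frac1K,\qquad \mathbb E\lambda^N\le e^{-(1-\lambda)K}\quad(0\le\lambda\le1).$$

*Step 4: conclusion.* For (a), condition on the inputs outside $R$ and apply (F3) to (4). Jensen's inequality gives
$$\Pr[W=k]\le\mathbb E(N+1)^{-1/2}\le K^{-1/2}.$$

For (b), use
$$\Pr[W\equiv t\bmod q]\le\frac1q\sum_{\zeta^q=1}|\mathbb E\zeta^W|.$$
The $q/q'$ roots whose order is a power of two contribute at most $1/q'$. For any other root $\zeta$, apply Steps 2 and 3 with an odd prime $p$ dividing its order. If $p\nmid\partial_uW$, then $\zeta^{\partial_uW}\ne1$. Thus (4) gives
$$|\mathbb E\zeta^W|\le\mathbb E\prod_{u\in R}\left|\frac{1+\zeta^{\partial_uW}}2\right|\le\mathbb E(1-2/q^2)^N\le e^{-2K/q^2}.\qquad∎$$

## 4. Sparse slices

The next proof adapts the restriction encoding that Lovett, Wu and Zhang [LWZ20] used to compress decision lists.

**Lemma 6.** For $k\ge1$, $\operatorname{ov}(f,D_k)\le5^d(k/n)^{2/3}$.

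*Proof.* Let $A_i=\{x:|f(x)|=k,\ f_i(x)=1\}$, and let $\mu_i$ be its density. Choose a restriction $\rho$ that independently leaves each bit free with probability $2/3$ and sets it to each of $0,1$ with probability $1/6$. Let $\sigma_i$ be the probability that $\rho$ has an extension in $A_i$.

We first show that $\sigma_i\ge\mu_i^{1/3}$. Assume $A_i$ is nonempty. Let $Z$ be uniform on $A_i$, and let $J$ be the set of fixed coordinates. The projection of $A_i$ onto $J$ has at least $2^{H(Z_J)}$ elements. By Jensen's inequality and (F4),
$$\sigma_i\ge\mathbb E_J\,2^{H(Z_J)-|J|}\ge2^{(H(Z)-m)/3}=\mu_i^{1/3}.$$

We next show that $\sum_i\sigma_i\le5^dk$. For each pair $(\rho,i)$ that admits an extension $x\in A_i$, choose one. Fix, according to $x$, the set $U$ of free bits on the path of tree $i$ on $x$. Call the new restriction $\rho'$. The triple $(\rho',i,U)$ determines $(\rho,i)$, and $\Pr[\rho]=4^{|U|}\Pr[\rho']$.

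The restriction $\rho'$ forces output $i$ to be 1, and it has an extension with output weight $k$. So for each $\rho'$, at most $k$ indices $i$ occur. Given $\rho'$ and $i$, the path is determined. Summing $4^{|U|}$ over its subsets gives at most $5^d$. This proves $\sum_i\sigma_i\le5^dk$.

Finally, count each weight-$k$ string once for each of its ones:
$$k\operatorname{ov}(f,D_k)\le\sum_i\min\{\mu_i,k/n\}\le(k/n)^{2/3}\sum_i\mu_i^{1/3}\le5^dk\,(k/n)^{2/3}.\qquad∎$$

## 5. Proofs of Theorems 1 and 2(a)

Set $L=2^{25d}$, and let $S$ consist of the inputs that appear in more than $L$ trees. Each tree contains fewer than $2^d$ inputs, so $|S|\le n/2^{24d}$. Suppose that, in the notation of Lemma 4,
$$4^{-d-1}<\gamma\le1/2\qquad\text{and}\qquad\log(B/\alpha)\le n/2^{24d}.\tag{5}$$
Lemma 4 then gives $0<\beta<1$ and $|T|\le2n/2^{7d}\le n/2^{4d+1}$. So Lemma 5 applies to the restricted forest, with $K\ge n/2^{80d}$.

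**Proof of Theorem 1.** By complementing outputs, assume $k\le n/2$. Let $\alpha=\operatorname{ov}(f,D_k)$. We may assume $n\ge2^{80d}$ and $\alpha\ge1/n$, since otherwise the bound is immediate.

Put $\gamma=k/n$. The most likely weight under $\pi_\gamma$ is $k$, so we may take $B=n+1$. Hence
$$\log(B/\alpha)\le3\log n\le n^{1/4}\le n/2^{24d}.$$

If $\gamma>4^{-d-1}$, then (5) holds. Property 1 of Lemma 4 and Lemma 5(a) give
$$\alpha\le\Pr[W=k]\le2^{40d}/\sqrt n.$$

If $\gamma\le4^{-d-1}$, apply Lemma 4 with $S=\varnothing$ instead. Every output outside $T$ has mean below $2^{-d}$, so it vanishes on $C$ by granularity. Some input in $C$ has output weight $k$. Therefore $k\le|T|\le2^{17d}n^{1/4}$. Lemma 6 now gives
$$\alpha\le5^d\big(2^{17d}n^{-3/4}\big)^{2/3}\le2^{14d}/\sqrt n.\qquad∎$$

**Proof of Theorem 2(a).** Let $\alpha=\operatorname{ov}(f,M_{q,t})$. We may assume that $\alpha\ge1/q$ and that the claimed bound is below 1. Then $q\ge3$ and $n\ge2^{80d}q^2\ln q$.

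By (1), the support of $M_{q,t}$ has density at least $1/(2q)$. Take $\gamma=1/2$ and $B=2q$. Condition (5) holds because $\log(B/\alpha)\le\log(2q^2)\le q^2$. Granularity forces $\beta=1/2$. Property 1 of Lemma 4 and Lemma 5(b) finish the proof. ∎

## 6. Powers of two: proof of Theorem 2(b)

By (1), $M_{Q,t}$ has overlap at least $1/q'-e^{-\Omega_q(n)}$ with $M_{q,t}$. It therefore suffices to sample $M_{Q,t}$ with error $o(1/n)$. The case $Q=1$ is trivial, so assume $Q\ge2$.

We build short columns whose weights are exactly uniform modulo $Q$. Random cyclic shifts then hide the small bias of these columns.

Let $r=\lceil3\sqrt{\log n}\,\rceil$. Fix an integer $A\ge2$ with $\cos(\pi/Q)^A\le\sin(\pi/Q)/(4Q)$.

**One column.** For a height $b\in[Ar,2Ar]$, let $c(x)=\sum_{j=0}^{Q-1}c_jx^j$ be the remainder modulo $x^Q-1$ of
$$-\Big(\frac{1+x}2\Big)^b\Big(-\frac2Q\sum_{j=0}^{Q-1}jx^j\Big)^r\Big(1-\frac1Q\sum_{j=0}^{Q-1}x^j\Big).$$
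The $c_j$ are multiples of $2^{-b}Q^{-r-1}$, and $c(1)=0$. For a $Q$-th root of unity $\zeta\ne1$, the identity $\sum_jj\zeta^j=Q/(\zeta-1)$ gives
$$c(\zeta)=-\Big(\frac{1+\zeta}2\Big)^b\Big(\frac2{1-\zeta}\Big)^r.$$
By Fourier inversion, $|c_j|\le\cos(\pi/Q)^b/\sin(\pi/Q)^r\le(4Q)^{-r}$.

For each residue $j$, choose a set $E_j\subseteq\{0,1\}^{b-r}$ of density exactly $1/(2Q)$ whose strings have weight $j$ modulo $Q$. This is possible for large $n$ by (1). Let $\phi=2Qc_j$ on $E_j$, and let $\phi=0$ elsewhere. Then $|\phi|\le2^{-r}$.

Define a probability law on $\{0,1\}^r\times\{0,1\}^{b-r}$ by
$$\nu(z,z')=2^{-b}\big(1+(-1)^{|z|}\phi(z')\big).$$
For every $Q$-th root of unity $\zeta\ne1$,
$$\mathbb E_\nu\zeta^{|z|+|z'|}=\Big(\frac{1+\zeta}2\Big)^b+\Big(\frac{1-\zeta}2\Big)^rc(\zeta)=0.$$
So the weight is exactly uniform modulo $Q$. Because $Q$ is a power of two, $\nu$ conditioned on any residue can be sampled exactly from $O_Q(r)$ uniform bits.

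**One array.** Take $R=2^r$ independent columns, possibly of different heights in $[Ar,2Ar]$. Cyclically shift each of the first $r$ rows by an independent uniform amount.

For $J\subseteq\mathbb Z_R$, write $\chi_J(z)=(-1)^{\sum_{j\in J}z_j}$ and $\psi_J=R^{-1}\sum_{u\in\mathbb Z_R}\chi_{J+u}$. The density of the shifted array relative to the uniform law is
$$1+\sum_{J\ne\varnothing}\ \prod_{j\in J}\phi_j(z'_j)\prod_{i=1}^r\psi_J(\text{row }i).$$
At most $|J|$ translations fix a nonempty set $J$, so $\|\psi_J\|_2^2\le|J|/R$. The $L^1$ distance from uniform is therefore at most
$$\sum_{j\ge1}\binom RjR^{-j}(j/R)^{r/2}\le R^{-r/2}\sum_{j\ge1}\frac{j^{r/2}}{j!}\le16(r/R)^{r/2}\le16\cdot2^{-r^2/4}\le16n^{-9/4}.$$
Here we used $j^{r/2}\le r^{r/2}e^j$ and $r\le2^{r/2}$.

**The sampler.** Use $\lfloor n/(ArR)\rfloor$ independent arrays, with column heights in $[Ar,2Ar]$ summing to $n$. Their joint law $\mu$ is within $O(n^{-5/4})$ of uniform. The event that the weight is $t$ modulo $Q$ has probability $1/Q$ under $\mu$. So $\mu$ conditioned on this event is within $O_Q(n^{-5/4})$ of $M_{Q,t}$.

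We sample this conditional law exactly by the telescoping trick of [Bab87, BL87]. Suppose there are $N$ columns in total. Choose independent uniform $u_1,\dots,u_{N-1}\in\mathbb Z_Q$, and set $u_0=0$ and $u_N=t$. Draw column $j$ conditioned on residue $u_j-u_{j-1}$. Then apply the shifts, which preserve the total weight.

An output bit reads at most one shift, two of the $u_j$, and the seed of one column. The depth is $O_Q(r)=O_Q(\sqrt{\log n})$. ∎

## 7. Permutations: proof of Theorem 3

The use of collisions between independent outputs follows [AGMRS26]. Step 3 is similar to Huang's entropy bound for nearly independent distinct values [Hua26], which concerns a different model.

Let the overlap be $2^{-\ell}>0$. Draw $X$ in proportion to the weight $a$ of (2), and let $Y=f(X)$. Then $Y$ is always a permutation, and
$$H(X)\ge m\log|\Sigma|-\ell,\qquad H(Y)\ge\log n!-\ell.\tag{6}$$
Expectations below refer to this law unless indicated otherwise.

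**Step 1: split the cells.** For a set $G$ of cells, let $p_G$ be the expected total number of probes into $G$. Let $b_G$ be the expected number of trees that probe at least two distinct cells of $G$.

Assign the cells independently and uniformly to $g=8d^2$ groups. The mean of $\sum_Gb_G$ is at most $n\binom d2/g$. So we can fix a partition with
$$\sum_Gb_G\le n/16,\qquad\sum_Gp_G\le dn.\tag{7}$$

Write $X_{-G}$ for the cells outside $G$. By (6), $H(X_G\mid X_{-G})\ge|G|\log|\Sigma|-\ell$. The chain rule gives
$$H(X\mid Y)\ge\sum_GH(X_G\mid X_{-G},Y)\ge m\log|\Sigma|-g\ell-\sum_GH(Y\mid X_{-G}).$$
Since $H(Y)=H(X)-H(X\mid Y)$,
$$H(Y)\le g\ell+\sum_GH(Y\mid X_{-G}).\tag{8}$$

**Step 2: reveal the popular cells.** Fix $G$ and reveal $X_{-G}$. Run each tree until it finishes or waits at an unrevealed cell. While some cell has at least $w$ waiting trees, reveal the first such cell and continue the runs. Let $\Theta$ be the final partial assignment.

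Each cell revealed in $G$ takes $w$ bits to describe and answers at least $w$ probes into $G$. Given $X_{-G}$, the list of revealed contents is a prefix-free description of $\Theta$. Hence
$$H(\Theta\mid X_{-G})\le p_G.\tag{9}$$

**Step 3: bound the remaining entropy.** Fix a value $\theta$ of positive probability. The inputs that lead to $\theta$ are exactly those that extend it. Let $\nu$ be the conditional law of the unrevealed cells, let $\nu^*$ be the product of its marginals, and put $\tau_\theta=\mathrm{KL}(\nu\|\nu^*)$. By (F1), the chain rule and (6),
$$\mathbb E\,\tau_\Theta\le\ell.$$

Let $I_j$ be the set of trees waiting at cell $j$, so $|I_j|\le w-1$. Put $s_\theta=\sum_j|I_j|$, so $\mathbb Es_\Theta\le p_G$. Let $V$ be the set of $s_\theta$ values that the finished trees have not output.

Say that cell $j$ *claims* $v\in V$ if some tree in $I_j$ finishes with output $v$ using only $\theta$ and $x_j$. This event depends only on $x_j$. Denote its probability by $p_{jv}$. Since $Y$ is a permutation, $\sum_jp_{jv}\le1$.

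Choose $j(v)$ maximizing $p_{jv}$. Every other $p_{jv}$ is at most $1/2$. Since $1-p\ge4^{-p}$ on $[0,1/2]$,
$$\prod_j(1-p_{jv})\ge\tfrac14(1-p_{j(v),v}).$$
Let $F$ count the values in $V$ claimed by no cell. Let $Z$ count the values $v\in V$ not claimed by $j(v)$. Summing the last inequality over $v$ gives $\mathbb E_\nu Z\le4\,\mathbb E_{\nu^*}F$.

Changing $x_j$ changes $F$ by at most $|I_j|$, and $\sum_j|I_j|^2\le ws_\theta$. By (F5),
$$\mathbb E_\nu Z\le4\,\mathbb E_\nu F+4\sqrt{\tau_\theta ws_\theta}.$$
Under $\nu$, each unclaimed value is output by a tree that probes two distinct cells of $G$. Averaging over $\theta$ and applying Cauchy–Schwarz gives
$$\mathbb EZ\le4b_G+4\sqrt{\ell wp_G}.$$

Given $\theta$, we can describe $Y$ as follows. If $j(v)$ claims $v$, name the tree in $I_{j(v)}$ that outputs $v$. Otherwise, write an escape symbol and then name the tree in $[n]$. The first symbol has at most $w$ possibilities, so
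$$H(Y\mid\Theta)\le p_G\log w+\mathbb EZ\cdot\log n.$$
Together with (9), this gives
$$H(Y\mid X_{-G})\le p_G\log(2w)+4\big(b_G+\sqrt{\ell wp_G}\big)\log n.\tag{10}$$

**Step 4: sum over the groups.** By (6), (7), (8), (10) and Cauchy–Schwarz,
$$\log n!\le(g+1)\ell+dn\log(2w)+\tfrac14n\log n+4\sqrt{8d^3w\ell n}\,\log n.$$
Suppose $\ell\le n/(2^{11}d^3w)$. The first term on the right is then at most $n$, and each of the other three is at most $\frac14n\log n$. For $n\ge2^{10}$, this contradicts $\log n!\ge n\log(n/e)$. ∎

## 8. Further consequences and limits

**Data structures.** A structure that stores any member of a set $\mathcal S$ in $\log|\mathcal S|+\rho$ bits gives a sampler with overlap at least $2^{-\rho}$: run the queries on uniformly random memory [Vio12]. Theorem 1 therefore shows that storing $(n/2)$-subsets of $[n]$ with $d$ adaptive bit probes per membership query requires at least $n-40d-1$ bits. Theorem 3 shows that storing a permutation in $O(\log n)$-bit cells, with $o(\log n/\log\log n)$ probes per evaluation, requires $\Omega(n/\log^4n)$ bits of redundancy.

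**Tightness of Theorem 3.** An $O(\log n)$ mixing time for the Thorp shuffle was reported in 2026; see [Mix26, §1.3]. I have not verified that result, and no proof above uses it. It would make the depth bound in Theorem 3 tight when $\Sigma=[n]$ and $n$ is a power of two. Indeed, $\lfloor\frac12\log\log n\rfloor$ consecutive rounds split into butterflies whose coins each fit in one cell.

**What remains open.** Theorems 1 and 2(a) use unbiased input bits. For moduli $4,8,\dots$, the optimal depth lies between the superconstant bound of [KOW24] and $O(\sqrt{\log n})$, and we do not determine it.
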